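\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\P{\mathsf P}
\def\E{\mathsf E}
\def\R{\mathbb R}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\ud{\mathrm d}
\def\e{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dn}{\downarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal scanning for quickest detection]{Optimal scanning\\ for the quickest detection of a Brownian drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a random time $\theta$ a drift appears in one of $N$ identical Brownian channels. An observer, who can watch only one channel at a time, chooses a scanning rule and an alarm time $\tau$ so as to minimise
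\[
\mathrm{Prob}(\tau<\theta)+c\,\mathrm{E}[(\tau-\theta)^+].
\]
We prove that it is optimal to watch, at every instant, the channel most likely to have changed already. Rules of this type were known to be asymptotically optimal. Our result is exact, and it holds for every $N$, every $c>0$ and every prior density of $\theta$. It extends to a constraint on false alarms, to the integral-delay criterion and to channels that change independently.

Beliefs about unobserved channels keep moving, so index theory does not apply. We write the problem as a time-inhomogeneous control problem and solve it by a pathwise comparison up to a hitting time, combined with martingale and convexity arguments.
\end{abstract}

\maketitle

\section{Introduction}

The quickest detection of a drift in a Brownian motion is one of the founding problems of optimal stopping. Shiryaev \cite{Sh63} solved it for a single channel: under an exponential prior, one raises the alarm when the posterior probability of a change reaches a constant level. He also considered a target that appears in one of several channels \cite{Sh64}. If a single receiver has to serve all the channels, as with a radar that can point in only one direction, then the observer must decide where to look as well as when to stop.

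Exact solutions are available when all channels are observed together. Dayanik, Poor and Sezer \cite{DPS} treated the first of several independent changes. More recently, Ernst and Peskir \cite{EP} solved the Bayesian problem in which one unknown coordinate of a Brownian motion acquires a drift.

Less is known when only one channel can be observed at a time. Dragalin \cite{Dr} proposed a cyclic scanning rule. Xu, Mei and Moustakides \cite{XMM} proved that a myopic rule is asymptotically optimal to second order as false alarms become rare. Further asymptotic results are in \cite{CFT}, \cite{GLS} and \cite{VFM}. These optimality results concern discrete time and non-Bayesian criteria. In a related Bayesian model with finitely many on--off channels, Zhao and Ye \cite{ZY} obtained structural properties and an approximately optimal rule. As far as we know, no scanning rule has been proved exactly optimal for the detection of a Brownian drift, even with two channels.

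The natural candidate is to \emph{follow the leader}, that is, to observe the channel with the largest posterior probability. This rule was studied by Posner and Rumsey \cite{PR} and Zigangirov \cite{Zi} in the static problem, where the drift is present from the start and must be located. Fixed-horizon versions of that problem are treated in \cite{Ca} and in the recent preprint \cite{FH}. Optimality of the rule cannot be taken for granted: Ernst, Rogers and Zhou \cite{ERZ} found priors for which it does not minimise the expected search time. In the static problem the likelihood of an unobserved channel is frozen, as in the continuous-time bandits of \cite{Ma} and \cite{EK}. In the detection problem an unobserved channel may change at any moment, so the problem is restless in the sense of Whittle \cite{Wh}.

We prove that following the leader is exactly optimal for detection (Theorem \ref{thm:main}). The number of channels, the density of the change time and the probabilities that the channels have changed before the start are all arbitrary. We assume that the size of the drift is the same in each channel and that a later change is equally likely to hit each of them. The same rule is optimal under three other standard formulations (Corollary \ref{cor:criteria}). For an exponential prior we also identify an optimal alarm time. If the channels are initially indistinguishable, it is the first time a two-dimensional reflected diffusion crosses a continuous, convex, non-increasing boundary, whatever the value of $N$ (Theorem \ref{thm:alarm}).

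Our method resembles an argument of De Angelis and Milazzo \cite[Thm.~4.1]{DM}. To find the sign of a derivative of the value function in a time-inhomogeneous problem, they drive two copies of the process by one Brownian path, compare them up to a hitting time, and use convexity where the pathwise comparison gives no information. Here we must compare second derivatives in two different directions. We perturb the initial state of one unobserved channel and keep the noise fixed. The other channels do not feel the perturbation until the leader first falls to the level of that channel, and from then on symmetry makes the two second derivatives equal (Lemma \ref{lem:formula}). Convexity then shows that the time dependence of the dynamics preserves the resulting inequality (Lemma \ref{lem:inflow}). No regularity of a free boundary is needed.

In Section \ref{sec:PF} we set up the model and a general control problem that contains it. In Section \ref{sec:FTL} we construct the scan that follows the leader and approximate it by rules that switch at discrete times. Its optimality is proved in Section \ref{sec:opt}. Section \ref{sec:alarm} deals with the alarm time.

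\section{Problem formulation}\label{sec:PF}

Fix $N\ge2$. As is usual in control with partial observation, we work under a reference measure $\P$ under which no change ever occurs. A \emph{scan} is a filtered probability space $(\Omega,\cF,(\cF_t),\P)$ satisfying the usual conditions, together with continuous martingales $Y^1,\dots,Y^N$, null at zero, such that
\[
\langle Y^i,Y^j\rangle=0\quad(i\ne j),\qquad \langle Y^j\rangle_t=\int_0^tu^j_s\,\ud s,\qquad u^j\ge0,\qquad \sum_ju^j\le1 .
\]
Here $u^j_t$ is the share of attention given to channel $j$, and $Y^j$ is the signal collected from it. Any non-anticipating rule that selects one channel at a time gives a scan with $u^j\in\{0,1\}$ when it is run on pure noise. Randomised rules and divided attention are also allowed. An \emph{alarm time} is an $(\cF_t)$-stopping time $\tau$.

Set $L^j_t:=\exp(Y^j_t-\frac12\langle Y^j\rangle_t)$. If channel $j$ acquires a unit drift at time $s$, the law $\P_{j,s}$ of the observations has density $L^j_t/L^j_{s\wedge t}$ on $\cF_t$. A drift $\mu\neq0$ is reduced to this case by Brownian scaling.

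\subsection{The detection problem}
The prior is specified by numbers $p_j\ge0$ and a function $\rho\ge0$ with $\sum_jp_j+N\int_0^\infty\rho(t)\ud t=1$. With probability $p_j$ the change occurs in channel $j$ at time $\theta=0$. With probability $\rho(t)\ud t$ it occurs in channel $j$ at a time $\theta\in\ud t$. Put $a(t):=\int_0^t\rho(s)\ud s$ and
\begin{equation}\label{eq:psi}
\Psi^j_t:=p_jL^j_t+\int_{(0,t]}\frac{L^j_t}{L^j_s}\,\ud a(s).
\end{equation}
The prior probability of $\{\theta>t\}$ is $S(t):=N\int_t^\infty\rho(s)\ud s$. By Bayes' formula, the posterior probability that channel $j$ has changed by time $t$ is $\Psi^j_t/(S(t)+\sum_k\Psi^k_t)$. A channel that maximises $\Psi^j_t$ is called a \emph{leader}.

The probability of a false alarm and the expected delay are, respectively,
\begin{align}
\mathrm{FA}(\tau)&:=\int_0^\infty N\rho(s)\P(\tau<s)\,\ud s=S(0)-\E\Big[\int_0^\tau N\rho(t)\,\ud t\Big],\label{eq:FA}\\
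\mathrm{DD}(\tau)&:=\sum_j\int_0^\infty\!\Big(p_j\P_{j,0}(\tau>t)+\int_0^t\!\rho(s)\P_{j,s}(\tau>t)\ud s\Big)\ud t
=\E\Big[\int_0^\tau\sum_j\Psi^j_t\,\ud t\Big].\label{eq:DD}
\end{align}
Given $c>0$, we want to minimise the Bayes risk $\mathrm{FA}(\tau)+c\,\mathrm{DD}(\tau)$ over all scans and alarm times.

\subsection{A general control problem}
From now on $p\in[0,\infty)^N$ is arbitrary, $a$ is any continuous non-decreasing function with $a(0)=0$, and $\Psi$ is given by \eqref{eq:psi}. Let $e_k$ be the $k$-th elementary symmetric polynomial in $N$ variables, and let $c_0,\dots,c_N\ge0$ be locally integrable functions on $[0,\infty)$. We set
\[
G(t,\psi):=c_0(t)-\sum_{k=1}^Nc_k(t)e_k(\psi)
\]
and consider
\begin{equation}\label{eq:V}
\mathsf V:=\sup\E\Big[\int_0^\tau G(t,\Psi_t)\,\ud t\Big].
\end{equation}
The supremum is over all scans and all alarm times with $\E\int_0^\tau c_0(t)\ud t<\infty$. By monotone convergence, applied separately to $c_0$ and to $c_0-G$, it is enough to consider bounded $\tau$. For $c_0=N\rho$, $c_1=c$ and $c_2=\dots=c_N=0$, the minimal Bayes risk is $S(0)-\mathsf V$.

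By It\^o's formula, $Z^j:=\Psi^j-a$ is continuous and solves
\begin{equation}\label{eq:Z}
\ud Z^j_t=\big(Z^j_t+a(t)\big)\,\ud Y^j_t,\qquad Z^j_0=p_j .
\end{equation}
In these coordinates an unobserved channel is frozen, but the volatility of the observed one depends on calendar time. In approximations we shall also use \eqref{eq:psi} and \eqref{eq:Z} with right-continuous, non-decreasing step functions $a$.

We write $|\cdot|$ for the maximum norm on $\R^N$ and $\|\cdot\|_T$ for the supremum norm on $[0,T]$. The non-increasing rearrangement of a vector $x$ is $x^\dn$. Sums of a vector and a scalar, as well as $\exp$ and $\log$ of a vector, are taken coordinatewise.

\section{Construction of the follow-the-leader scan}\label{sec:FTL}

Following the leader involves infinitely many switches, so the rule needs a construction. We use the description of such rules by running minima, which is familiar from \cite{Ma} and \cite{EK}.

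A continuous path $z$ with values in $\{z_1\ge\dots\ge z_N\}$ is called a \emph{leader path} if
\begin{equation}\label{eq:leader}
z_k(t)=z_k(0)\wedge\ell(t)\quad\text{for $k\ge2$},\qquad\text{where }\ \ell(t):=\min_{s\le t}z_1(s).
\end{equation}
This property is preserved by time shifts, by concatenation, and by applying one continuous increasing function to all coordinates. For $x=x^\dn$ we put $H_x(\ell):=\sum_k(x_k-\ell)^+$.

\begin{lemma}\label{lem:Gamma}
Let $x=x^\dn$ and let $w$ be a continuous real function with $w(0)=0$. There is a unique leader path $z=:\Gamma(x;w)$ with $z(0)=x$ and $\sum_kz_k=\sum_kx_k+w$. It is determined by \eqref{eq:leader} and
\begin{equation}\label{eq:Gamma}
\ell(t)\le x_1,\qquad H_x(\ell(t))=-\min_{s\le t}w(s),\qquad z_1(t)=\ell(t)+w(t)-\min_{s\le t}w(s).
\end{equation}
Moreover, $\|\Gamma(x;w)-\Gamma(x';w')\|_T\le|x-x'|+3\|w-w'\|_T$.
\end{lemma}

\begin{proof}
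Summing the coordinates of a leader path gives $z_1-\ell=w+H_x(\ell)$. The left-hand side is non-negative. The function $H_x(\ell(\cdot))$ starts from zero, is non-decreasing, and grows only when $z_1=\ell$. Skorokhod's lemma \cite[Lemma 3.6.14]{KS} yields \eqref{eq:Gamma}. Since $H_x$ is a bijection from $(-\infty,x_1]$ onto $[0,\infty)$, the path is unique.

Conversely, define $\ell$ and $z_1$ by \eqref{eq:Gamma}. Then $z_1(s)\ge\ell(t)$ for $s\le t$, with equality where $w$ attains its minimum over $[0,t]$. So we obtain a leader path.

The inverse of $H_x$ is $1$-Lipschitz. It is also non-decreasing in $x$ and commutes with adding a constant to $x$. Hence $\|\ell-\ell'\|_T\le|x-x'|+\|w-w'\|_T$, which gives the last claim.
\end{proof}

Let $W$ be a Brownian motion. By Lemma \ref{lem:Gamma}, the equation
\begin{equation}\label{eq:M}
M_t=\int_0^t\big(\Gamma_1(p^\dn;M)(s)+a(s)\big)\,\ud W_s
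\end{equation}
has a functional Lipschitz coefficient, and hence a pathwise unique strong solution \cite[Ch.~V, Thm.~7]{Pr}. We define
\begin{equation}\label{eq:X}
X_t:=\Gamma(p^\dn;M)(t)+a(t).
\end{equation}

We apply the Burkholder--Davis--Gundy and Gronwall inequalities to \eqref{eq:Z} and \eqref{eq:M}. For $q\ge2$ and two sets of data $(p,a)$ and $(p',a')$, step functions included, they give
\begin{equation}\label{eq:stab}
\E\|\Psi-\Psi'\|_T^q+\E\|X-X'\|_T^q\le C\big(|p-p'|+\|a-a'\|_T\big)^q .
\end{equation}
Here $C=C(q,N,T)$ does not depend on the scan. Taking $p'=0$ and $a'=0$ bounds all moments of $\|\Psi\|_T$ and $\|X\|_T$. Therefore, for $s\le t\le T$,
\begin{equation}\label{eq:incr}
\E\sup_{s\le r\le t}|Z_r-Z_s|^q+\E\sup_{s\le r\le t}\big|(X_r-a(r))-(X_s-a(s))\big|^q\le C'(t-s)^{q/2},
\end{equation}
where $C'$ depends also on $p$ and $a(T)$.

For $\delta>0$, the \emph{$\delta$-rule} observes during $[m\delta,(m+1)\delta)$ the channel that leads at time $m\delta$, with ties broken by the smallest index. We realise it as the scan $Y^j=\int u^j\ud W$ with $u^j\in\{0,1\}$. Then $W=\sum_jY^j$ is the total signal received.

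\begin{proposition}\label{prop:FTL}
\begin{enumerate}[(i)]
\item Under the $\delta$-rule, $\E\|\Psi^\dn-X\|_T^q\to0$ as $\delta\to0$, for all $T>0$ and $q\ge2$.
\item There is a scan with $\sum_ju^j=1$ in which, for a.e.~$t$, $u^j_t=0$ unless $j$ is a leader, and for which $\Psi^\dn$ is the process \eqref{eq:X} driven by $W:=\sum_jY^j$.
\end{enumerate}
\end{proposition}

We call the scan in (ii) the \emph{FTL scan}.

\begin{proof}
(i) Write $H:=H_{p^\dn}$ and $M^\delta:=\sum_j(Z^j-p_j)$. Let $\omega$ be the largest value of $|Z_t-Z_s|$ over $s,t\le T$ with $|t-s|\le\delta$. By \eqref{eq:incr}, $\omega\to0$ in every $L^q$.

For $t\in[m\delta,(m+1)\delta)$ with $t\le T$, let $i(t)$ be the observed channel and put
\[
h(t):=\min_{k\le m}\max_jZ^j_{k\delta}.
\]
We claim that $Z^j_t\le h(t)$ for $j\ne i(t)$. This holds for $m=0$. At the next grid time there are two cases. If the new maximum is at most the old $h$, it becomes the new $h$. Otherwise it is attained only by the channel just observed, and then $i$, $h$ and the other coordinates are unchanged. The claim follows by induction.

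A channel that has never been selected has $Z^j_t=p_j$. A channel that has been selected satisfies $p_j\ge h(t)$ and $Z^j_t\ge h(t)-\omega$, because it was a leader at its first and at its latest selection. Thus
\begin{equation}\label{eq:idle}
0\le p_j\wedge h(t)-Z^j_t\le\omega\quad(j\ne i(t)),\qquad Z^{i(t)}_t\ge h(t)-\omega,\qquad p_{i(t)}\ge h(t).
\end{equation}
Summing over $j$ gives $M^\delta_s\ge-H(h(t))-N\omega$ for all $s\le t$. It also gives $M^\delta_s\le-H(h(t))$ at a grid time $s$ where the minimum $h(t)$ is attained. Let $\ell$ be the level associated with $\Gamma(p^\dn;M^\delta)$. By \eqref{eq:Gamma} we get $0\le h-\ell\le N\omega$.

By \eqref{eq:idle}, each unobserved coordinate is now within $N\omega$ of $p_j\wedge\ell$. Up to order, these numbers are the coordinates $\Gamma_k(p^\dn;M^\delta)$ with $k\ge2$. The sums of all coordinates agree, so
\begin{equation}\label{eq:close}
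\big|Z^{i(t)}_t-\Gamma_1(p^\dn;M^\delta)(t)\big|\le N^2\omega,\qquad \|Z^\dn-\Gamma(p^\dn;M^\delta)\|_T\le N^2\omega .
\end{equation}
Since $\ud M^\delta_t=(Z^{i(t)}_t+a(t))\ud W_t$, the process $M^\delta$ solves \eqref{eq:M} with an error of at most $N^2\omega$ in the integrand. Hence $\E\|M^\delta-M\|_T^q\le C\,\E[\omega^q]$, and (i) follows from \eqref{eq:close} and Lemma \ref{lem:Gamma}.

(ii) The laws of $(Y^j,\langle Y^j\rangle)_{j\le N}$ under the $\delta$-rules are tight, because the brackets are $1$-Lipschitz. Let $(Y^j,C^j)_{j\le N}$ be a weak limit as $\delta\to0$. By uniform integrability, $Y^j$ and $Y^iY^j-\ind_{\{i=j\}}C^j$ are martingales in the augmented natural filtration. Also $\sum_jC^j_t=t$. So the limit is a scan, and $W=\sum_jY^j$ is a Brownian motion.

By \eqref{eq:psi}, $Z$ is a continuous functional of $(Y,C)$. Thus \eqref{eq:close} gives $Z^\dn=\Gamma(p^\dn;M)$ in the limit, where $M:=\sum_j(Z^j-p_j)$. The functional $\int_0^T(\max_kZ^k-Z^j)\,\ud C^j$ is also continuous, and it is at most $2\omega T$ under the $\delta$-rule. It therefore vanishes in the limit, so only leaders are observed. Consequently $\ud M=\sum_j\Psi^j\ud Y^j=(\max_j\Psi^j)\,\ud W$, which is \eqref{eq:M}.
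\end{proof}

\section{Optimality of following the leader}\label{sec:opt}

We can now state the main result.

\begin{theorem}\label{thm:main}
The FTL scan is optimal in \eqref{eq:V}. More precisely,
\begin{equation}\label{eq:main}
\mathsf V=\sup_\tau\E\Big[\int_0^\tau G(t,X_t)\,\ud t\Big],
\end{equation}
where $\tau$ ranges over the bounded stopping times of $W$. Moreover, the best value attainable with the $\delta$-rule converges to $\mathsf V$ as $\delta\to0$.
\end{theorem}

We shall split the evolution into three operations: observation with $a$ held constant, an increase of $a$, and the decision whether to stop. Three lemmas show that one class of functions is preserved by all of them, and the theorem is proved afterwards.

On $(0,\infty)^N$ define
\[
D_j:=\psi_j\frac{\partial}{\partial\psi_j},\qquad A_j:=\frac12\psi_j^2\frac{\partial^2}{\partial\psi_j^2}.
\]
Thus $A_j$ is the generator of $\Psi$ when channel $j$ is observed and $a$ is constant. Let $\cK_0$ be the set of symmetric $C^2$ functions $f$ such that $f$, $D_if$ and $D_iD_jf$ are bounded for all $i,j$, and
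\begin{equation}\label{eq:K}
D_if\le D_jf\le0\quad\text{and}\quad A_if\ge A_jf\ge0\qquad\text{wherever }\psi_i\ge\psi_j .
\end{equation}
Let $\cK$ be the closure of $\cK_0$ in the supremum norm.

Until the end of Lemma \ref{lem:Q} we regard functions of $\psi$ as functions of $x=\log\psi$, without changing their names. Then $D_j=\partial_j$ and $A_j=\frac12(\partial_j^2-\partial_j)$. Put $B_t:=W_t-t/2$ and
\[
\xi_t:=\Gamma(x^\dn;B)(t),\qquad Q_tf(x):=\E[f(\xi_t)].
\]
For $k\ge2$ the process $\xi^k$ is non-increasing and moves only when $\xi^k=\xi^1$. Also $\ud\xi^1=\ud B-\sum_{k\ge2}\ud\xi^k$. A symmetric $C^2$ function satisfies $\partial_kf=\partial_1f$ on $\{x_k=x_1\}$, so It\^o's formula reduces to
\begin{equation}\label{eq:Ito}
\ud f(\xi_t)=A_1f(\xi_t)\,\ud t+D_1f(\xi_t)\,\ud W_t .
\end{equation}

The first lemma is the pathwise comparison. For $x=x^\dn$ let $\ell_t:=\min_{s\le t}\xi^1_s$ and $\kappa(\ell):=\#\{k:x_k>\ell\}$. Let
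\[
\sigma_j:=\inf\{s\ge0:\xi^1_s\le x_j\}
\]
be the time at which the leader first falls to the level of channel $j$. Then $0=\sigma_1\le\dots\le\sigma_N$.

\begin{lemma}\label{lem:formula}
Let $f\in\cK_0$, $t>0$ and $x_1>\dots>x_N$. For every $j$,
\begin{align}
D_jQ_tf(x)&=\E\Big[\ind_{\{\sigma_j>t\}}D_jf(\xi_t)+\ind_{\{\sigma_j\le t\}}\frac1{\kappa(\ell_t)}\sum_{k\le\kappa(\ell_t)}D_kf(\xi_t)\Big],\label{eq:D}\\
A_jQ_tf(x)&=\E\Big[\ind_{\{\sigma_j>t\}}A_jf(\xi_t)+\ind_{\{\sigma_j\le t\}}A_1f(\xi_t)\Big].\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1}. (Removal of the drift). Let $\bar x:=\sum_kx_k$ and $g(x):=\e^{-\bar x/2}f(x)$. The coordinates of $\Gamma(x;W)(t)$ sum to $\bar x+W_t$, so Girsanov's theorem gives
\[
Q_tf(x)=\e^{\bar x/2-t/8}U(x),\qquad U(x):=\E\big[g(\Gamma(x;W)(t))\big].
\]
We have $D_j(\e^{\bar x/2}g)=\e^{\bar x/2}(\partial_j+\frac12)g$ and $A_j(\e^{\bar x/2}g)=\e^{\bar x/2}(\frac12\partial_j^2-\frac18)g$. It therefore suffices to prove \eqref{eq:D} and \eqref{eq:A} with $(U,g,W,\partial_j,\partial_j^2)$ in place of $(Q_tf,f,B,D_j,A_j)$.

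The pair $(-\min_{s\le t}W_s,\,W_t-\min_{s\le t}W_s)$ has density $(y,r)\mapsto q(y+r)$ on $(0,\infty)^2$, where $q(s):=2s(2\pi t^3)^{-1/2}\e^{-s^2/2t}$; see \cite[Prop.~2.8.1]{KS}. By \eqref{eq:Gamma}, the level $\ell$ and the height $r$ of the leader above it have joint density
\[
\kappa(\ell)\,q(H_x(\ell)+r),\qquad \ell<x_1,\ r>0 .
\]
In particular the level has no atoms. The event $\{\sigma_j>t\}$ is $\{\ell>x_j\}$. Set
\[
F(\ell,r):=g(\ell+r,x_2\wedge\ell,\dots,x_N\wedge\ell).
\]
Below, subscripts on $g$ and $F$ denote partial derivatives. Those of $g$ are evaluated at the point just displayed, and $q,q'$ are evaluated at $H_x(\ell)+r$. Then $F_r=g_1$ and $F_\ell=\sum_{k\le\kappa(\ell)}g_k$. The function $g$ and its first two derivatives grow at most exponentially, while $H_x(\ell)\ge x_1-\ell$. The Gaussian decay of $q$ and $q'$ thus justifies the differentiations and integrations by parts that follow.
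\vspace{4pt}

\emph{Step 2}. (First derivative). Keep the Brownian path fixed and vary $x_j$. If $\ell>x_j$, only the $j$-th coordinate of $\Gamma(x;W)(t)$ moves. If $\ell<x_j$, then \eqref{eq:Gamma} shows that $r$ is unchanged and $\partial\ell/\partial x_j=1/\kappa(\ell)$, almost surely. By Lemma \ref{lem:Gamma} and dominated convergence,
\begin{equation}\label{eq:U1}
\partial_jU=\int_{x_j}^{x_1}\kappa(\ell)\int_0^\infty g_j\,q\,\ud r\,\ud\ell+\int_{-\infty}^{x_j}\int_0^\infty F_\ell\,q\,\ud r\,\ud\ell .
\end{equation}
This is \eqref{eq:D}.
\vspace{4pt}

\emph{Step 3}. (Second derivative). We differentiate \eqref{eq:U1} in $x_j$. In the first integrand only $g_j$ depends on $x_j$. In the second only $q$ does, with $\partial H_x(\ell)/\partial x_j=1$.

At $\ell=x_j$ the coordinates $2,\dots,j$ coincide, so $F_\ell(x_j-,r)=g_1+(j-1)g_j$ by symmetry. Since $\kappa(x_j+)=j-1$, the two boundary terms add up to $\int_0^\infty g_1q\,\ud r$. Hence
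\begin{equation}\label{eq:U2}
\partial_j^2U=\int_{x_j}^{x_1}\kappa(\ell)\int_0^\infty g_{jj}\,q\,\ud r\,\ud\ell+K(x_j),
\end{equation}
where, with $x$ now fixed,
\[
K(y):=\int_0^\infty F_r(y,r)\,q(H_x(y)+r)\,\ud r+\int_{-\infty}^y\int_0^\infty F_\ell\,q'\,\ud r\,\ud\ell .
\]
The function $K$ is continuous and piecewise $C^1$ on $(-\infty,x_1]$, and $K(-\infty)=0$. Away from $x_1,\dots,x_N$ we have $H_x'=-\kappa$, and so
\[
K'=\int_0^\infty\big(F_{r\ell}\,q-\kappa F_r\,q'+F_\ell\,q'\big)\ud r
=\int_0^\infty\frac{\partial}{\partial r}\big[(F_\ell-\kappa F_r)q\big]\ud r+\kappa\int_0^\infty F_{rr}\,q\,\ud r .
\]
At $r=0$ the first $\kappa$ coordinates coincide, so $F_\ell=\kappa F_r$ there. The first integral on the right therefore vanishes, and
\[
K(x_j)=\int_{-\infty}^{x_j}\kappa(\ell)\int_0^\infty g_{11}\,q\,\ud r\,\ud\ell .
\]
Together with \eqref{eq:U2}, this is \eqref{eq:A}.
\end{proof}

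The second lemma settles the problem with constant $a$ and a terminal gain in $\cK$.

\begin{lemma}\label{lem:Q}
Let $f\in\cK$ and $t>0$. Then $Q_tf\in\cK$. Moreover, take any scan, any $s\ge0$ and any $\cF_s$-measurable $\R^N$-valued $\eta$. Then
\begin{equation}\label{eq:dom}
\E\big[f(\eta+\log L_{s+t}-\log L_s)\,\big|\,\cF_s\big]\le Q_tf(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Both claims are stable under uniform limits, so let $f\in\cK_0$. For $r\ge0$ put $V(r,x):=Q_rf(x)$. This function is bounded, symmetric in $x$, and Lipschitz in $x$ uniformly in $r$. By \eqref{eq:Ito}, $\partial_rV=\E[A_1f(\xi_r)]$, which is bounded and continuous.
\vspace{4pt}

\emph{Step 1}. (Comparison of the derivatives). Let $r>0$, $x_1>\dots>x_N$ and $i<j$. We compare the integrands in \eqref{eq:A} for $i$ and for $j$, at time $r$.
\begin{itemize}
\item On $\{r<\sigma_i\}$ they are $A_if(\xi_r)$ and $A_jf(\xi_r)$.
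\item On $\{\sigma_i\le r<\sigma_j\}$ they are $A_1f(\xi_r)$ and $A_jf(\xi_r)$.
\item On $\{\sigma_j\le r\}$ they are equal.
\end{itemize}
The vector $\xi_r$ is ordered, so \eqref{eq:K} gives $A_iV\ge A_jV\ge0$. The same three cases in \eqref{eq:D} give $D_iV\le D_jV\le0$, because $\kappa(\ell_r)<j$ in the second case. Finally, \eqref{eq:A} with $j=1$ reads $A_1V=\partial_rV$. By symmetry, at every point with distinct coordinates $V(r,\cdot)$ satisfies \eqref{eq:K} and
\begin{equation}\label{eq:super}
\partial_rV\ge A_jV\ge0\qquad\text{for all }j.
\end{equation}

\emph{Step 2}. (Smoothing). Since $\ell_r$ has no atoms, the right-hand side of \eqref{eq:D} is continuous on $\{x_1\ge\dots\ge x_N\}$. Its values for $j$ and $j+1$ agree when $x_j=x_{j+1}$. Hence, along almost every line parallel to a coordinate axis, $V(r,\cdot)$ is $C^1$ and piecewise $C^2$ with bounded derivatives. The distributional derivatives $D_jV$ and $A_jV$ are therefore the bounded functions computed above.

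Let $\gamma_\eps$ be the centred Gaussian density with covariance $\eps I$, and put $V^\eps(r,\cdot):=V(r,\cdot)*\gamma_\eps$. This function is symmetric and $C^{1,2}$ with bounded derivatives. It satisfies \eqref{eq:super} everywhere, and $V^\eps\to V$ uniformly.

Let $\chi$ be either $(A_i-A_j)V(r,\cdot)$ or $(D_j-D_i)V(r,\cdot)$. Let $y'$ be $y$ with coordinates $i$ and $j$ exchanged. Almost everywhere, $\chi(y')=-\chi(y)$, and $\chi\ge0$ on $\{y_i>y_j\}$. For $x_i\ge x_j$ it follows that
\[
(\chi*\gamma_\eps)(x)=\int_{\{y_i>y_j\}}\chi(y)\big(\gamma_\eps(x-y)-\gamma_\eps(x-y')\big)\,\ud y\ge0 .
\]
Thus $V^\eps(t,\cdot)\in\cK_0$, and so $Q_tf\in\cK$.
\vspace{4pt}

\emph{Step 3}. (Supermartingale property). For $r\in[0,t]$, the bounded process
\[
V^\eps(t-r,\eta+\log L_{s+r}-\log L_s)
\]
has drift $\sum_ju^j_{s+r}A_jV^\eps-\partial_rV^\eps$, where $\partial_r$ acts on the time argument of $V^\eps$. By \eqref{eq:super} and $\sum_ju^j\le1$, this drift is non-positive. Taking conditional expectations and letting $\eps\to0$ gives \eqref{eq:dom}.
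\end{proof}

We return to the variables $\psi$. The third lemma treats the growth of $a$ and the option to stop.

\begin{lemma}\label{lem:inflow}
Let $f\in\cK$.
\begin{enumerate}[(i)]
\item For every $\alpha\ge0$, the function $\psi\mapsto f(\psi+\alpha)$ belongs to $\cK$.
\item If $g=\gamma_0-\sum_{k=1}^N\gamma_ke_k$ with constants $\gamma_k\ge0$, then $(f+g)^+\in\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Again we may take $f\in\cK_0$.

(i) Put $\tilde f(\psi):=f(\psi+\alpha)$ and $r_j:=\psi_j/(\psi_j+\alpha)\in(0,1]$. Then
\[
D_j\tilde f(\psi)=r_j\,(D_jf)(\psi+\alpha),\qquad A_j\tilde f(\psi)=r_j^2\,(A_jf)(\psi+\alpha),
\]
and the mixed derivatives are multiplied by $r_ir_j$. So the required bounds hold. If $\psi_i\ge\psi_j$, then $r_i\ge r_j$. The inequalities \eqref{eq:K} for $\tilde f$ now follow from those for $f$. The convexity $A_jf\ge0$ is essential here.

(ii) We have $A_jg=0$ and $D_jg\le0$. Moreover, $(D_i-D_j)e_k$ equals $\psi_i-\psi_j$ times the $(k-1)$-th elementary symmetric polynomial in the other $N-2$ variables. Hence $h:=f+g$ satisfies \eqref{eq:K}.

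Choose a convex, non-decreasing $\phi\in C^2(\R)$ with $\phi(y)=y^+$ for $|y|\ge\eps$. Then
\[
D_j\phi(h)=\phi'(h)D_jh,\qquad A_j\phi(h)=\phi'(h)A_jh+\tfrac12\phi''(h)(D_jh)^2 .
\]
Since $D_ih\le D_jh\le0$ implies $(D_ih)^2\ge(D_jh)^2$, the function $\phi(h)$ satisfies \eqref{eq:K}.

On $\{h\ge-\eps\}$ the sum $\sum_{k\ge1}\gamma_ke_k$ is bounded, and it dominates $|D_ig|$ and $|D_iD_jg|$. Outside that set $\phi(h)=0$. Thus $\phi(h)\in\cK_0$. Finally, $|\phi(h)-h^+|\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathsf V^*$ be the right-hand side of \eqref{eq:main}. Since $G(t,\cdot)$ is symmetric, Proposition \ref{prop:FTL}(ii) gives $\mathsf V\ge\mathsf V^*$. For the converse, fix a scan and an alarm time $\tau\le T$.
\vspace{4pt}

\emph{Step 1}. (A problem on a time grid). Let $t_m:=mT/n$, and write $[t]:=t_m$ for $t\in[t_m,t_{m+1})$. Let $\Psi^{(n)}$ and $X^{(n)}$ be given by \eqref{eq:psi} and \eqref{eq:X} with the data $p+1/n$ and $a_n(t):=a([t])$. Put
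\[
\alpha_m:=a(t_{m+1})-a(t_m),\qquad G_m(\psi):=\int_{t_m}^{t_{m+1}}G(t,\psi)\,\ud t .
\]
Define $f_n:=0$ and, for $m=n-1,\dots,0$,
\[
f_m:=\big(G_m+Q_{T/n}\tilde f_{m+1}\big)^+,\qquad\text{where }\ \tilde f_{m+1}(\psi):=f_{m+1}(\psi+\alpha_m).
\]
By Lemmas \ref{lem:Q} and \ref{lem:inflow}, all the functions $f_m$ and $\tilde f_m$ belong to $\cK$.

From time $t_m$ to time $t_{m+1}$, the $j$-th coordinate of $\Psi^{(n)}$ is multiplied by $L^j_{t_{m+1}}/L^j_{t_m}$ and then increased by $\alpha_m$. By \eqref{eq:dom}, the sequence
\begin{equation}\label{eq:seq}
f_m(\Psi^{(n)}_{t_m})+\sum_{k<m}G_k(\Psi^{(n)}_{t_k}),\qquad m=0,\dots,n,
\end{equation}
is a supermartingale. Let $\nu:=\min\{m:t_m\ge\tau\}$. Since $f_m\ge0$, optional sampling gives
\begin{equation}\label{eq:upper}
\E\Big[\int_0^{t_\nu}G(t,\Psi^{(n)}_{[t]})\,\ud t\Big]\le f_0(p+1/n).
\end{equation}

\emph{Step 2}. (Following the leader attains the bound). Define a process $\hat X$, starting from $p^\dn+1/n$, by
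\[
\hat X_t:=\exp\Gamma\big(\log\hat X_{t_m};B_{t_m+\cdot}-B_{t_m}\big)(t-t_m)\quad\text{on }[t_m,t_{m+1}),
\]
and $\hat X_{t_{m+1}}:=\hat X_{t_{m+1}-}+\alpha_m$. Then $\hat X-a_n$ is continuous. It is a leader path on each $[t_m,t_{m+1}]$, and hence on $[0,T]$. By \eqref{eq:Ito}, applied to $\sum_k\e^{x_k}$, the sum of its coordinates has differential $\hat X^1\ud W$. Lemma \ref{lem:Gamma} and uniqueness for \eqref{eq:M} give $\hat X=X^{(n)}$.

It follows that, given the past of $W$ at time $t_m$, the conditional expectation of $f_{m+1}(X^{(n)}_{t_{m+1}})$ is $Q_{T/n}\tilde f_{m+1}(X^{(n)}_{t_m})$. So \eqref{eq:seq}, with $X^{(n)}$ in place of $\Psi^{(n)}$, is a martingale up to $\nu^*:=\min\{m:f_m(X^{(n)}_{t_m})=0\}\le n$. Therefore
\begin{equation}\label{eq:equal}
\E\Big[\int_0^{t_{\nu^*}}G(t,X^{(n)}_{[t]})\,\ud t\Big]=f_0(p+1/n).
\end{equation}

\emph{Step 3}. (Passage to the limit). Let $\bar c:=\sum_{k\ge0}c_k$. We have
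\begin{equation}\label{eq:Glip}
|G(t,\psi)-G(t,\psi')|\le C\,\bar c(t)\,(1+|\psi|+|\psi'|)^{N-1}|\psi-\psi'| .
\end{equation}
By \eqref{eq:stab}, \eqref{eq:incr} and the uniform continuity of $a$ on $[0,T]$,
\[
\int_0^T\Big(\E\big|G(t,\Psi_t)-G(t,\Psi^{(n)}_{[t]})\big|+\E\big|G(t,X_t)-G(t,X^{(n)}_{[t]})\big|\Big)\ud t\longrightarrow0 .
\]
Also $\E\int_\tau^{t_\nu}|G(t,\Psi_t)|\ud t\le C\max_m\int_{t_m}^{t_{m+1}}\bar c(t)\ud t\to0$. Combining these estimates with \eqref{eq:upper} and \eqref{eq:equal}, we find
\[
\E\Big[\int_0^\tau G(t,\Psi_t)\,\ud t\Big]\le\E\Big[\int_0^{t_{\nu^*}}G(t,X_t)\,\ud t\Big]+o(1)\le\mathsf V^*+o(1).
\]
This proves \eqref{eq:main}.

Finally, a bounded stopping time of $W$ is an alarm time for every $\delta$-rule. By Proposition \ref{prop:FTL}(i) and \eqref{eq:Glip}, its gain under the $\delta$-rule converges to its gain in \eqref{eq:main}. This gives the last claim.
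\end{proof}

We now apply the theorem to detection. In (ii) and (iii) below, the alarm time may be selected by a lottery at time zero.

\begin{corollary}\label{cor:criteria}
In each of the following problems, the infimum over all scans and alarm times equals the infimum over alarm times for the FTL scan.
\begin{enumerate}[(i)]
\item Minimise $\mathrm{FA}(\tau)+c\,\mathrm{DD}(\tau)$, where $c>0$.
\item Minimise $\mathrm{DD}(\tau)$ subject to $\mathrm{FA}(\tau)\le\alpha$, where $\alpha>0$.
\item Minimise the integral delay $\sum_j\int_0^\infty\int_s^\infty\P_{j,s}(\tau>t)\,\ud t\,\ud s$ subject to $T\le\E[\tau]<\infty$, where $T>0$. Here $p=0$ and $a(t)=t$, so that $\Psi^j$ is the Shiryaev--Roberts statistic of channel $j$.
\item Let the channels change at independent times with a common probability density $\rho$, and let $\theta$ be the first of these times. Minimise the probability of $\{\tau<\theta\}$ plus $c$ times the mean of $(\tau-\theta)^+$. Here $p=0$ and $a(t)=\int_0^t\rho(s)\ud s$.
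\end{enumerate}
\end{corollary}

\begin{proof}
Claim (i) follows from \eqref{eq:FA}, \eqref{eq:DD} and Theorem \ref{thm:main}.

For (ii), let $d(\alpha)$ be the infimum for the FTL scan. It is non-increasing. It is finite for $\alpha>0$, as deterministic alarm times show, and convex because lotteries are allowed. Let $-\gamma\le0$ be a subgradient of $d$ at $\alpha$. Every alarm time for the FTL scan satisfies
\[
\mathrm{DD}(\tau)+\gamma\,\mathrm{FA}(\tau)\ge d(\alpha)+\gamma\alpha .
\]
By Theorem \ref{thm:main} with $c_0=\gamma N\rho$ and $c_1=1$, the same inequality holds for every scan. So $\mathrm{FA}(\tau)\le\alpha$ implies $\mathrm{DD}(\tau)\ge d(\alpha)$.

In (iii) the integral delay equals $\E\int_0^\tau\sum_j\Psi^j_t\,\ud t$. Its infimum for the FTL scan is finite, convex and non-decreasing in $T$. We argue as in (ii), with $c_0$ equal to a subgradient at $T$.

In (iv), put $R:=1-a$. Likelihood ratios multiply over the channels. Hence the probability of $\{\theta\le t<\tau\}$ is
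\[
\E\Big[\ind_{\{\tau>t\}}\Big(\prod_j\big(R(t)+\Psi^j_t\big)-R(t)^N\Big)\Big],
\]
and that of a false alarm is $1-\E\int_0^\tau NR^{N-1}\rho\,\ud t$. We apply the theorem with $c_0=NR^{N-1}\rho$ and $c_k=cR^{N-k}$.
\end{proof}

\begin{remark}
The proof uses the symmetry of the channels and the continuity of Brownian paths. We make no claim for unequal drifts, unequal rates of change, discrete-time observations or worst-case delay criteria. There is no conflict with \cite{ERZ}, where the observer must identify the channel and not merely announce a change.
\end{remark}

\section{The value function and the optimal alarm boundary}\label{sec:alarm}

Theorem \ref{thm:main} reduces detection to an uncontrolled stopping problem. We describe its solution for the Bayes risk with the classical exponential prior, $S(t)=S_0\e^{-\lambda t}$, where $\lambda>0$ and $S_0=1-\sum_jp_j>0$.

For $\varphi\in[0,\infty)^N$, let $v(\varphi)$ be the value \eqref{eq:V} with initial point $\varphi$ and
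\[
a(t)=(1-\e^{-\lambda t})/N,\qquad G(t,\psi)=\lambda\e^{-\lambda t}-c\sum_j\psi_j .
\]
Dividing \eqref{eq:psi} by $S_0$ shows that the minimal Bayes risk is $S_0(1-v(p/S_0))$. With these data, $\Phi_t:=\e^{\lambda t}X_t$ is the ordered vector of posterior odds of a change in each channel against no change, under the FTL scan. Write $\Sigma_t:=\sum_j\Phi^j_t$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:v}
v(\varphi)=\sup_\tau\E\Big[\int_0^\tau\e^{-\lambda t}(\lambda-c\Sigma_t)\,\ud t\Big],\qquad\Phi_0=\varphi^\dn .
\end{equation}

Leader paths are preserved by time shifts and increasing affine maps, and
\[
\e^{\lambda s}\big(a(s+t)-a(s)\big)=a(t).
\]
By uniqueness for \eqref{eq:M}, $\Phi$ is therefore a continuous, time-homogeneous strong Markov process. We denote the continuation and stopping sets by $\cC:=\{v>0\}$ and $\cD:=\{v=0\}$.

\begin{theorem}\label{thm:alarm}
The function $v$ is symmetric, convex, continuous and non-increasing in each variable. The set $\cD$ is closed and convex. With $\beta:=4(\lambda+2)/c$, it satisfies
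\begin{equation}\label{eq:bounds}
\Big\{\sum_j\varphi_j\ge\beta\Big\}\subseteq\cD\subseteq\Big\{\sum_j\varphi_j\ge\lambda/c\Big\}.
\end{equation}
The FTL scan with the alarm time $\tau^*:=\inf\{t\ge0:\Phi_t\in\cD\}$ minimises the Bayes risk among all scans and alarm times.

If the $N-1$ smallest of the $p_j$ are equal, then $\Phi^2=\dots=\Phi^N$ and
\[
\tau^*=\inf\{t\ge0:\Phi^1_t\ge b(\Phi^2_t)\},
\]
where $b:[0,\infty)\to[0,\beta]$ is continuous, convex and non-increasing.
\end{theorem}

\begin{proof}
\emph{Step 1}. (The value function). Clearly $0\le v\le1$ and $v$ is symmetric. For a fixed scan and a bounded alarm time, the gain in \eqref{eq:V} is affine and non-increasing in $\varphi$, by \eqref{eq:psi}. Thus $v$ is convex, non-increasing and lower semicontinuous. A finite convex function on a polyhedron is upper semicontinuous \cite[Thms.~10.2 and 20.5]{Ro}, so $v$ is continuous. It follows that $\cD$ is closed, convex and stable under increasing any coordinate.
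\vspace{4pt}

\emph{Step 2}. (Bounds on the stopping set). If $\Sigma_0<\lambda/c$, then waiting until $\Sigma$ reaches $\lambda/c$ gives a positive gain. So such points belong to $\cC$.

Next, \eqref{eq:M} gives
\[
\ud\Sigma_t=\lambda(1+\Sigma_t)\,\ud t+\Phi^1_t\,\ud W_t,\qquad0\le\Phi^1_t\le\Sigma_t .
\]
Let $w(s):=c\,((\beta-s)^+)^2/(2\beta)$. This function has a Lipschitz derivative, with $w'\le0$ and $0\le s^2w''(s)\le cs$. Consider the process
\begin{equation}\label{eq:w}
\e^{-\lambda t}w(\Sigma_t)+\int_0^t\e^{-\lambda r}(\lambda-c\Sigma_r)\,\ud r .
\end{equation}
Its drift is at most $\e^{-\lambda t}(\lambda-\frac c2\Sigma_t-\lambda w(\Sigma_t))$. This is non-positive when $\Sigma_t\ge2\lambda/c$. It is also non-positive otherwise, since then $\Sigma_t\le\beta/2$ and $w(\Sigma_t)\ge c\beta/8\ge1$. The stochastic integral has a bounded integrand, so \eqref{eq:w} is a supermartingale.

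Let $\sigma:=\inf\{t:\Sigma_t\ge\beta\}$. Since $w\ge0$ and $w=0$ on $[\beta,\infty)$, replacing a bounded $\tau$ by $\tau\wedge\sigma$ does not decrease the gain in \eqref{eq:v}. This proves \eqref{eq:bounds}.
\vspace{4pt}

\emph{Step 3}. (Optimality of $\tau^*$). The drift of $\Sigma$ is at least $\lambda$, so $\E[\sigma]\le\beta/\lambda$. Hence $\tau^*\le\sigma<\infty$ a.s. By Step 2 we may stop all processes at $\sigma$, and the accumulated gain is then bounded and continuous. For a continuous strong Markov process with a bounded continuous gain and a continuous value function, the entry time into the stopping set is optimal if it is a.s.\ finite \cite[Ch.~I, Cor.~2.9]{PS}. We apply this to the process consisting of time, $\Phi$ and the accumulated gain. Thus $\tau^*$ attains \eqref{eq:v}, and Theorem \ref{thm:main} gives optimality among all scans.
\vspace{4pt}

\emph{Step 4}. (The boundary). By \eqref{eq:leader}, the last $N-1$ coordinates stay equal if they start equal. Put
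\[
b(y):=\min\{x\ge0:(x,y,\dots,y)\in\cD\}.
\]
By Steps 1 and 2, $b\le\beta$, the function $b$ is non-increasing, and its epigraph is the closed convex set $\{(x,y):(x,y,\dots,y)\in\cD\}$. So $b$ is convex and lower semicontinuous on $[0,\infty)$, and hence continuous. The formula for $\tau^*$ follows.
\end{proof}

\begin{remark}
In the last case of Theorem \ref{thm:alarm}, the observer tracks only two statistics. By \eqref{eq:M} and \eqref{eq:X} they satisfy
\[
\ud\Phi^1_t=\lambda\big(\tfrac1N+\Phi^1_t\big)\ud t+\Phi^1_t\,\ud W_t+(N-1)\,\ud\Lambda_t,\qquad
\ud\Phi^2_t=\lambda\big(\tfrac1N+\Phi^2_t\big)\ud t-\ud\Lambda_t ,
\]
where $\Lambda$ is continuous, non-decreasing, and grows only when $\Phi^1=\Phi^2$. The stopping problem is thus two-dimensional for every $N$. When all channels are observed together, as in \cite{EP}, it has dimension $N$.
\end{remark}

\end{document}
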